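\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Non-compactness for the Einstein-Lichnerowicz equation]
{A short proof of non-compactness for the Einstein-Lichnerowicz equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Premoselli and Wei proved that every closed manifold of positive Yamabe type and of dimension $n \ge 7$ carries focusing scalar-field data for which the Einstein-Lichnerowicz equation has an unbounded sequence of positive solutions. We obtain their theorem, and its six-dimensional companion, from one fixed-point argument in which the scalar field is constructed together with the solutions. No finite-dimensional reduction and no expansion of the energy are needed.
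\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n \ge 6$, with scalar curvature $S_g$. Set $\triangle_g = -\mathrm{div}_g \nabla$, $2^* = \frac{2n}{n-2}$ and $c_n = \frac{n-2}{4(n-1)}$. This note is about unbounded sequences of positive solutions of the Einstein-Lichnerowicz equation
\begin{equation} \label{EL}
\triangle_g u + h u = f u^{2^*-1} + \frac{a}{u^{2^*+1}} .
\end{equation}
The equation comes from the conformal method for the constraint equations of General Relativity (see Bartnik-Isenberg \cite{BI}). In the physical case considered here, its coefficients are built from a potential $V : \RR \to \RR$, a constant mean curvature $\tau$, a scalar field $\psi$ and its time derivative $\pi$:
\begin{equation} \label{phys}
h = c_n \big( S_g - |\nabla \psi|_g^2 \big), \qquad
f = c_n \Big( 2V(\psi) - \frac{n-1}{n} \tau^2 \Big), \qquad a = \pi^2 .
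\end{equation}
The data are called \emph{focusing} when $f > 0$ in $M$.

\medskip

For focusing data, existence of solutions goes back to Hebey-Pacard-Pollack \cite{HPP}, and multiplicity was studied by Ma-Wei \cite{MW} and Premoselli \cite{P1}. Druet-Hebey \cite{DH} showed that \eqref{EL} is stable under perturbations of its coefficients in dimensions $3$ to $5$ when $a \not\equiv 0$, and that stability can fail from dimension $6$ on; see also Premoselli \cite{P2}. In these counterexamples the coefficients change along the blowing-up sequence. Premoselli and Wei then showed that blow-up occurs for one fixed equation of the physical form. Our purpose is to give a short proof of their result.

\begin{theo}[Premoselli-Wei \cite{PW}] \label{main}
Let $(M,g)$ be of positive Yamabe type and of dimension $n \ge 7$. Let $\xi_0 \in M$ and $\tau \in \RR$. There are an affine potential $V$ and functions $\psi, \pi \in C^2(M)$, with $\pi > 0$ and $f > 0$, such that equation \eqref{EL} with coefficients \eqref{phys} has a smooth positive solution $u_0$ and a sequence of pairwise distinct positive solutions $u_k \in C^2(M)$ with
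\begin{equation} \label{concl}
\| u_k \|_{L^\infty(M)} \to + \infty, \qquad
u_k \to u_0 \ \text{ in } C^1_{loc}(M \setminus \{ \xi_0 \}) \text{ and weakly in } H^1(M).
\end{equation}
\end{theo}

Thus $\xi_0$ is the only blow-up point, the limit profile $u_0$ is non-zero, and the set of positive solutions is infinite and non-compact. Positive Yamabe type means that the first eigenvalue of $\triangle_g + c_n S_g$ is positive. In \cite{PW} this hypothesis is made in Section 2. It is necessary: a positive solution for focusing data satisfies $(\triangle_g + c_n S_g) u > 0$, and one integrates this against a positive first eigenfunction.

\medskip

A few more lines give the six-dimensional result of \cite{PW}, in which \eqref{phys} is not imposed.

\begin{theo}[Premoselli-Wei \cite{PW}] \label{six}
Let $n = 6$ and $\xi_0 \in M$. There are $h,f,a \in C^2(M)$, with $f, a > 0$, such that \eqref{EL} has a smooth positive solution $u_0$ and a sequence of pairwise distinct positive solutions $u_k \in C^2(M)$ satisfying \eqref{concl}.
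\end{theo}

In \cite{PW} the scalar field is prescribed in advance. The solutions are found by a Lyapunov-Schmidt reduction, a $C^1$ expansion of the reduced energy and a degree argument, with cases depending on $n$ and on the Weyl tensor. The related constructions of Premoselli \cite{P3} for the coupled system and of Leung \cite{L} for prescribed scalar curvature also rest on a reduction.

We let the scalar field depend on the unknowns instead. Write $p = 2^*-1$, take $f = \kappa + \psi$ with $\kappa$ constant, and look for $u_k = u_0 + W_k + v_k$, where $W_k$ is a bubble of width $\mu_k$. The equation for $v_k$ contains the two terms
\[ p \kappa W_k^{p-1} v_k + \psi W_k^p . \]
The first one creates an approximate kernel, and is the reason for a reduction. We nearly cancel it with the second, by taking for $\psi$ a mollified copy of $-p\kappa v_k / W_k$ in the core of each bubble. The only operator left to invert is then coercive and independent of $k$, so that not even the non-degeneracy of the bubble is used. The $k$-th piece of $\psi$ lives at scale $\mu_k$ and has height $O(\mu_k^{5/2})$, which makes $\psi$ of class $C^2$. Unlike the field of \cite{PW}, it is not given by an explicit formula.

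Several ingredients are borrowed. From \cite{PW} we keep the ansatz of a bubble over a strictly stable solution $u_0$, the affine potential, the scalar field made of bumps at the scales of the bubbles, the adjustment of $\pi$ that keeps $u_0$ a solution, and the cancellation used when $n=6$. Perturbations accumulating at a point were used for the Yamabe equation by Berti-Malchiodi \cite{BM}, Brendle \cite{B} and Brendle-Marques \cite{BrM}. Fitting a coefficient to one constructed function is a familiar source of examples \cite{DH, P2, Ta}. Pointwise control of the remainder is standard in bubbling constructions \cite{P3, WY}, and our choice of $\psi$ is analogous to feedback stabilization by a coarse approximation of the state, as in Azouani-Titi \cite{AT}.

\medskip

Section \ref{setting} introduces $u_0$, the bubbles and the linear estimate. The scalar field is defined in Section \ref{field}, and the error is estimated in Section \ref{error}. Theorems \ref{main} and \ref{six} are proved in Sections \ref{conclusion} and \ref{dimsix}. Besides elliptic regularity, we use only the classical bounds \eqref{green} on a Green's function and the Schauder-Tychonoff fixed-point theorem.

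\section{Setting of the problem} \label{setting}

Until Section \ref{dimsix} we work under the assumptions of Theorem \ref{main}. We write
\[ L = \triangle_g + c_n S_g, \quad m = \frac{n-2}{2}, \quad p = 2^*-1, \quad q = 2^*+1, \quad \kappa = n(n-2), \]
so that $m(p-1) = 2$. We take $V(s) = \frac{\kappa + s}{2c_n} + \frac{n-1}{2n} \tau^2$, which gives $f = \kappa + \psi$.

If $\tilde g = \Lambda^{4/(n-2)} g$ with $\Lambda$ smooth and positive, then $u$ solves \eqref{EL}--\eqref{phys} for $(\tilde g, \psi, \pi)$ if and only if $\Lambda u$ does for $(g, \psi, \Lambda^{2^*} \pi)$. We may therefore change $g$ conformally. If $\phi$ and $\nabla \phi$ vanish at $\xi_0$, the Ricci tensor of $e^{2\phi} g$ at $\xi_0$ is $\mathrm{Ric}_g - (n-2) \nabla^2 \phi + (\triangle_g \phi) g$, and this is zero for a suitable choice of $\nabla^2 \phi(\xi_0)$. So we assume that
\begin{equation} \label{ricci}
\mathrm{Ric}_g(\xi_0) = 0 .
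\end{equation}

Let $\lambda > 0$ be the first eigenvalue of $L$. Let $u_0$ be a positive first eigenfunction, multiplied by a constant so small that
\begin{equation} \label{small}
(p+q) \kappa u_0^{p-1} \le q \lambda \quad \text{in } M.
\end{equation}
For $\psi \in C^1(M)$ and $s > 0$, define functions on $M$ by
\begin{align*}
a_\psi & = u_0^{q+1} \big( \lambda - c_n |\nabla \psi|^2 - (\kappa + \psi) u_0^{p-1} \big), \\
F_\psi(s) & = c_n |\nabla \psi|^2 s + (\kappa + \psi) s^p + a_\psi s^{-q} .
\end{align*}
When $a_\psi > 0$ and $\pi = \sqrt{a_\psi}$, equation \eqref{EL} with coefficients \eqref{phys} reads
\begin{equation} \label{eq}
L u = F_\psi(u) .
\end{equation}
Since $F_\psi(u_0) = \lambda u_0$, the function $u_0$ solves \eqref{eq} for every $\psi$. For $\psi = 0$, condition \eqref{small} gives $a_0 > 0$ and $F_0'(u_0) = (p+q) \kappa u_0^{p-1} - q\lambda \le 0$, where the prime stands for $\partial_s$. Hence the operator
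\[ \cL = L - F_0'(u_0) \]
is coercive. Its inverse is bounded from $C^0(M)$ to $C^{1,1/2}(M)$, hence compact from $C^0(M)$ to $C^1(M)$. As for any coercive operator $\triangle_g + H$ with $H$ smooth, the inverse is given by a Green's function $G$ with
\begin{equation} \label{green}
|G(x,y)| \le C d_g(x,y)^{2-n}, \qquad |\nabla_x G(x,y)| \le C d_g(x,y)^{1-n} ;
\end{equation}
see Druet-Hebey-Robert \cite[Appendix A]{DHR} or Robert \cite{R}.

\medskip

We turn to the bubbles. Fix $r_0>0$ with $4r_0$ less than the injectivity radius, and a smooth function $\zeta : M \to [0,1]$ equal to $1$ in $B_{\xi_0}(r_0)$ and supported in $B_{\xi_0}(2r_0)$. Let $k_0$ be a positive integer with $2^{3-k_0} \le r_0$. For $k \ge k_0$, let $\mu_k = 4^{-k}$, choose $\xi_k \in M$ with $d_g(\xi_0, \xi_k) = 3 \sqrt{\mu_k}$, and set
\[ \rho_k = \big( \mu_k^2 + d_g(\xi_k, \cdot)^2 \big)^{\frac12}, \qquad
b_k = \frac{\mu_k}{\rho_k^2}, \qquad W_k = \zeta \, b_k^m, \qquad \omega_k = b_k^{m - \frac12} . \]
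The bubble is $W_k$, and errors will be measured against the weight $\omega_k$. Note that $\rho_k \ge \mu_k$ and $b_k \le \mu_k^{-1}$. The set
\[ \Omega_k = \{ b_k > 1 \} = \{ \rho_k^2 < \mu_k \} \]
lies in the annulus $\{ 2^{1-k} < d_g(\xi_0, \cdot) < 2^{2-k} \}$. So the $\Omega_k$ are pairwise disjoint, and $\zeta = 1$ on each of them. In the next two lemmas the constants do not depend on $k$ or $k_0$. Inside proofs we drop the index $k$ from $\mu_k, \rho_k, b_k, W_k, \omega_k$.

\begin{lemma} \label{bubble}
In $M$ we have $\triangle_g W_k = \kappa W_k^p + O(\omega_k)$ and $S_g W_k = O(\omega_k)$.
\end{lemma}

\begin{proof}
Outside $B_{\xi_0}(r_0)$, the function $W$ and its first two derivatives are $O(\mu^m) = O(\omega)$. Inside this ball, $W = b^m$ depends only on $r = d_g(\xi_k, \cdot)$. In normal coordinates at $\xi_k$ it solves $\triangle W = \kappa W^p$ for the Euclidean metric, so that
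\[ \triangle_g W = \kappa W^p - \partial_r \big( \ln \sqrt{\det g} \big) \, \partial_r W . \]
By \eqref{ricci}, $S_g = O(\sqrt{\mu} + r)$ and $\partial_r \ln \sqrt{\det g} = O( |\mathrm{Ric}_g(\xi_k)| \, r + r^2 ) = O ( (\sqrt{\mu} + r) r )$. As $r |\partial_r W| \le 2m W$, both errors are bounded by a constant times
\[ (\sqrt{\mu} + r) W = \frac{\mu + r \sqrt{\mu}}{\rho} \, \omega \le 2 \omega . \qedhere \]
\end{proof}

For $v \in C^1(M)$, let
\[ \| v \|_k = \sup_M \frac{|v| + \rho_k |\nabla v|}{\rho_k^2 \, \omega_k} . \]

\begin{lemma} \label{linear}
There is a constant $C_1$ such that $\| \cL^{-1} N \|_k \le C_1$ whenever $N \in C^0(M)$ and $|N| \le \omega_k$.
\end{lemma}

\begin{proof}
The weight $\omega$ is a constant multiple of $\rho^{3-n}$. By \eqref{green} it is enough to show that, for $x \in M$, $t = \rho(x)$ and $j = 1,2$,
\[ \int_M d_g(x,y)^{j-n} \rho(y)^{3-n} \, dv_g(y) \le C t^{j+3-n} . \]
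Where $d_g(x,y) \le t/2$ we have $\rho(y) \ge t/2$, because $\rho$ is $1$-Lipschitz. This region contributes at most $C t^{3-n} t^j$. Elsewhere $t + d_g(\xi_k,y) \le 2t + d_g(x,y) \le 5 d_g(x,y)$. Polar coordinates at $\xi_k$ then bound the rest of the integral by
\[ C \int_0^\infty (t+s)^{j-n} s^{2} \, ds = C' t^{j+3-n}, \]
where $C'$ is finite because $n > 5$.
\end{proof}

\section{The choice of the scalar field} \label{field}

Fix a smooth function $\chi : \RR^n \to [0,1]$, equal to $1$ in $B_0(1)$ and supported in $B_0(2)$. Fix also a smooth function $\eta \ge 0$ of integral $1$, supported in $B_0(1)$. Let $A \ge 2$ be a number to be chosen in Section \ref{conclusion}. We look for all the remainders at once, in the set
\[ \cC = \big\{ \bv = (v_k)_{k \ge k_0} \ : \ v_k \in C^1(M) \text{ and } \| v_k \|_k \le A \text{ for all } k \ge k_0 \big\} . \]

From now on all estimates are uniform in $k \ge k_0$, in $\bv \in \cC$ and in the point of $M$. The constants denoted by $C$ or implied by $O(\cdot)$ \emph{depend neither on $A$ nor on $k_0$}. Those denoted by $C_A$ may depend on $A$, but not on $k_0$. We write $o(1)$ for a quantity that tends uniformly to zero as $k_0 \to \infty$ with $A$ fixed. We always take $k_0$ large in terms of $A$, so that any term $C_A \, o(1)$ is $O(1)$.

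\medskip

Let $\bv \in \cC$. Since $\rho_k^2 \omega_k = \mu_k b_k^{m - 3/2}$ and $b_k^2 \rho_k^2 = \mu_k^2 / \rho_k^2$, we have
\begin{equation} \label{sizev}
|v_k| \le A \mu_k b_k^{m - \frac32} \qquad \text{and} \qquad
b_k^2 |v_k| \le A \frac{\mu_k^2}{\rho_k^2} \, \omega_k \le A \omega_k .
\end{equation}
In normal coordinates $x$ centered at $\xi_k$, define
\[ \chi_k(x) = \chi \Big( \frac{x}{A \mu_k} \Big), \qquad
\bar v_k(x) = \int_{\RR^n} \eta(y) \, v_k \Big( x - \frac{\mu_k}{A} y \Big) dy, \qquad
\psi_k = - p \kappa \, \frac{\chi_k \bar v_k}{W_k} . \]
For $k_0$ large, $\chi_k$ is supported in $\Omega_k$. We extend $\chi_k$ and $\psi_k$ by zero to smooth functions on $M$.

\begin{lemma} \label{feedback}
For $0 \le j \le 3$ we have
\begin{equation} \label{sizepsi}
|\nabla^j \psi_k| \le C_A \, \mu_k^{\frac52 - j} .
\end{equation}
Moreover, in $\Omega_k$,
\begin{equation} \label{cancel}
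p \kappa \, b_k^2 v_k + \psi_k W_k^p = O(\omega_k) .
\end{equation}
\end{lemma}

\begin{proof}
In the normal charts, the metric, its inverse and their derivatives are bounded uniformly in $k$, so we may work with coordinate derivatives. By \eqref{sizev} and $b \le \mu^{-1}$ we have $|v_k| \le A \mu^{5/2 - m}$. Letting derivatives fall on $\chi$ and $\eta$, we see that the $j$-th derivatives of $\chi_k \bar v_k$ are at most $C_A \mu^{5/2 - m - j}$. On the support of $\chi_k$, those of $1/W = \mu^m (1 + |x/\mu|^2)^m$ are at most $C_A \mu^{m-j}$. This proves \eqref{sizepsi}.

In $\Omega_k$ we have $W^{p-1} = b^2$, so the left-hand side of \eqref{cancel} equals
\[ p \kappa \, b^2 \big( (1 - \chi_k) v_k + \chi_k (v_k - \bar v_k) \big) . \]
Where $\chi_k \ne 1$ we have $\rho \ge A \mu$, and \eqref{sizev} gives $b^2 |v_k| \le \omega$. Now let $x$ be in the support of $\chi_k$. On the coordinate ball with center $x$ and radius $\mu / A \le \rho(x)/2$ we have $\rho \ge \rho(x)/2$. As $\rho \, \omega$ is a multiple of $\rho^{4-n}$, it follows that $|\nabla v_k| \le C A \rho(x) \omega(x)$ on that ball. Hence, at $x$,
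\[ b^2 |v_k - \bar v_k| \le b^2 \cdot \frac{\mu}{A} \cdot C A \rho \, \omega = C \frac{\mu^3}{\rho^3} \, \omega \le C \omega . \qedhere \]
\end{proof}

The scalar field attached to $\bv$ is
\begin{equation} \label{defpsi}
\psi = \sum_{k \ge k_0} \psi_k .
\end{equation}
By \eqref{sizepsi}, $\| \psi_k \|_{C^2} \le C_A \mu_k^{1/2}$ and $\| \, |\nabla \psi_k|^2 \|_{C^2} \le C_A \mu_k$. The supports of the $\psi_k$ are disjoint, so $|\nabla \psi|^2 = \sum_k |\nabla \psi_k|^2$. Both series converge in $C^2(M)$, uniformly in $\bv \in \cC$, and their sums have $C^2$ norm $o(1)$. In particular $a_\psi = a_0 + o(1)$, and for $k_0$ large
\begin{equation} \label{data}
f = \kappa + \psi \quad \text{and} \quad \pi = \sqrt{a_\psi} \quad \text{are positive functions of class } C^2 .
\end{equation}

\section{Error estimates} \label{error}

Let $\bv \in \cC$, let $\psi$ be given by \eqref{defpsi}, and set $u_k = u_0 + W_k + v_k$. By \eqref{sizev},
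\begin{equation} \label{pos}
|v_k| \le A \mu_k \max (1, W_k), \qquad \text{hence} \qquad u_k \ge \tfrac12 (u_0 + W_k) > 0
\end{equation}
for $k_0$ large. Since $u_0$ solves \eqref{eq}, the function $u_k$ solves it if and only if $\cL v_k = N_k(\bv)$, where
\[ N_k(\bv) = F_\psi(u_k) - F_\psi(u_0) - F_0'(u_0) v_k - L W_k . \]

\begin{prop} \label{key}
There is a constant $C_2$, independent of $A$, such that if $k_0$ is large enough in terms of $A$, then $|N_k(\bv)| \le C_2 \, \omega_k$ in $M$ for all $\bv \in \cC$ and all $k \ge k_0$.
\end{prop}

\begin{proof}
\emph{Outside $\Omega_k$} we expand around $u_0$. Here $b \le 1$, so $W^p \le W \le \omega \le 1$, and $LW = O(\omega)$ by Lemma \ref{bubble}. By \eqref{pos}, $v_k = o(1)$. Since $\| \psi \|_{C^1} = o(1)$, we have $F_\psi'(u_0) = F_0'(u_0) + o(1)$, while $F_\psi'(s)$ and $F_\psi''(s)$ are $O(1)$ for $u_0/2 \le s \le u_0 + 2$. Therefore
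\[ F_\psi(u_k) = F_\psi(u_0 + v_k) + O(W) = F_\psi(u_0) + \big( F_0'(u_0) + o(1) \big) v_k + O(\omega) . \]
As $|v_k| \le A \rho^2 \omega \le C A \omega$, we obtain $N_k(\bv) = O(\omega)$.

\smallskip

\emph{Inside $\Omega_k$} we expand around $W$. Here $\psi = \psi_k$, $W = b^m > 1$ and $\omega > 1$. By \eqref{pos}, $v_k = o(1) W$ and $u_0/2 \le u_k \le CW$. The terms $F_\psi(u_0)$ and $a_\psi u_k^{-q}$ are thus $O(1)$, hence $O(\omega)$. From $\rho^2 < \mu$, $W \le \mu^{-1/2} \omega$ and \eqref{sizepsi} we also get
\begin{equation} \label{minor}
|v_k| \le A \mu \, \omega = O(\omega), \qquad
|\nabla \psi|^2 u_k \le C_A \mu^3 W = O(\omega) .
\end{equation}
With Lemma \ref{bubble}, this leaves
\begin{equation} \label{inner}
N_k(\bv) = (\kappa + \psi_k) u_k^p - \kappa W^p + O(\omega) .
\end{equation}
By the mean value theorem, and since $W^{p-1} = b^2$,
\begin{equation} \label{seven}
u_k^p - (W + v_k)^p = O(b^2) = O(\omega) .
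\end{equation}
The last step holds because $m - \frac12 \ge 2$; it is the only place where we need $n \ge 7$ rather than $n \ge 6$. The mean value theorem also gives $(W + v_k)^p = W^p + (p + o(1)) b^2 v_k$. We insert these two expansions in \eqref{inner}. As $\psi_k = o(1)$, we find
\[ N_k(\bv) = p \kappa \, b^2 v_k + \psi_k W^p + o(1) \, b^2 v_k + O(\omega) . \]
This is $O(\omega)$ by \eqref{cancel} and \eqref{sizev}.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}} \label{conclusion}

Choose $A = \max (2, C_1 C_2)$, and then $k_0$ large. Give $\prod_{k \ge k_0} C^1(M)$ the product topology, and define on $\cC$ the map
\[ T(\bv) = \big( \cL^{-1} N_k(\bv) \big)_{k \ge k_0} . \]
Each $\psi_k$ is a bounded linear function of $v_k$, and the series \eqref{defpsi} converges uniformly on $\cC$. So $\bv \mapsto \psi \in C^1(M)$ is continuous. By the lower bound in \eqref{pos}, so is $\bv \mapsto N_k(\bv) \in C^0(M)$ for each $k$. Hence $T$ is continuous.

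Let $K_k$ be the closure in $C^1(M)$ of $\{ \cL^{-1} N : N \in C^0(M), \ |N| \le C_2 \omega_k \}$. It is non-empty, convex and compact, and therefore so is $K = \prod_k K_k$. Lemma \ref{linear} gives $K \subset \cC$, and Proposition \ref{key} gives $T(\cC) \subset K$. The Schauder-Tychonoff theorem \cite{Ty} states that a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. So $T$ has a fixed point $\bv \in K$.

This fixed point determines one pair $(\psi, \pi)$. By \eqref{data} these data are focusing and of class $C^2$, with $\pi > 0$. The function $u_0$ and all the positive functions $u_k = u_0 + W_k + v_k$ solve the corresponding equation \eqref{eq}. Since $F_\psi(u_k) \in C^1(M)$, elliptic regularity gives $u_k \in C^2(M)$.

By \eqref{pos}, $u_k(\xi_k) \ge \frac12 \mu_k^{-m} \to + \infty$. If $l \neq k$, then $\xi_k \notin \Omega_l$, and so $u_l(\xi_k) \le \max_M u_0 + 2$. As $k_0$ is large, the $u_k$ are pairwise distinct. Finally, $\| v_k \|_k \le A$ and $\rho_k \ge \mu_k$ give
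\[ |v_k| + |\nabla v_k| \le C_A \, \mu_k^{\frac{n-3}{2}} \rho_k^{4-n} \le C_A \, \mu_k^{\frac32} \, d_g(\xi_k, \cdot)^{1 - \frac{n}{2}} . \]
Thus $v_k \to 0$ in $H^1(M)$ and in $C^1_{loc}(M \setminus \{ \xi_0 \})$. The bubbles $W_k$ are bounded in $H^1(M)$ and tend to zero in $C^1_{loc}(M \setminus \{ \xi_0 \})$, hence also weakly in $H^1(M)$. This gives \eqref{concl}, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{six}} \label{dimsix}

Let $n = 6$, so that $p = 2$ and $q = 4$. Under $\tilde g = \Lambda^{4/(n-2)} g$, a function $u$ solves \eqref{EL} for $(\tilde g, h, f, a)$ if and only if $\Lambda u$ solves it for $\big( g, \, c_n S_g + \Lambda^{p-1} (h - c_n S_{\tilde g}), \, f, \, \Lambda^{p+q} a \big)$. We may therefore assume \eqref{ricci} again. We run the same construction with
\[ L = \triangle_g + 2\kappa, \qquad \lambda = 2 \kappa, \qquad u_0 \equiv 1 . \]
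Condition \eqref{small} holds, and \eqref{eq} is equation \eqref{EL} with the $C^2$ coefficients $h = 2\kappa - c_n |\nabla \psi|^2$, $f = \kappa + \psi$ and $a = a_\psi$.

Only the proof of Proposition \ref{key} changes. Lemma \ref{bubble} now gives $LW = \kappa W^2 + 2 \kappa W + O(\omega)$. Outside $\Omega_k$ the new term $2 \kappa W$ is $O(\omega)$. Inside $\Omega_k$ it adds $-2\kappa W$ to the right-hand side of \eqref{inner}, while by \eqref{minor} we can replace \eqref{seven} with
\[ u_k^2 - (W + v_k)^2 = 2W + 2 v_k + 1 = 2W + O(\omega) . \]
The net effect on $N_k(\bv)$ is the additional term $2 (\kappa + \psi_k) W - 2 \kappa W = 2 \psi_k W$. By \eqref{sizepsi} it is at most $C_A \mu^2 \omega = O(\omega)$ in absolute value. So Proposition \ref{key} still holds, and Section \ref{conclusion} applies as it stands. \qed

\begin{thebibliography}{99}

\bibitem{AT} A. Azouani and E. S. Titi, \emph{Feedback control of nonlinear dissipative systems by finite determining parameters -- a reaction-diffusion paradigm}, Evol. Equ. Control Theory \textbf{3} (2014), 579--594.

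\bibitem{BI} R. Bartnik and J. Isenberg, \emph{The constraint equations}, The Einstein equations and the large scale behavior of gravitational fields, Birkh\"auser, Basel, 2004, 1--38.

\bibitem{BM} M. Berti and A. Malchiodi, \emph{Non-compactness and multiplicity results for the Yamabe problem on $S^n$}, J. Funct. Anal. \textbf{180} (2001), 210--241.

\bibitem{B} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

\bibitem{BrM} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. \textbf{81} (2009), 225--250.

\bibitem{DH} O. Druet and E. Hebey, \emph{Stability and instability for Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds}, Math. Z. \textbf{263} (2009), 33--67.

\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Mathematical Notes 45, Princeton University Press, 2004.

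\bibitem{HPP} E. Hebey, F. Pacard and D. Pollack, \emph{A variational analysis of Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds}, Comm. Math. Phys. \textbf{278} (2008), 117--132.

\bibitem{L} M. C. Leung, \emph{Construction of blow-up sequences for the prescribed scalar curvature equation on $S^n$. II. Annular domains}, arXiv:1110.1157.

\bibitem{MW} L. Ma and J. Wei, \emph{Stability and multiple solutions to Einstein-scalar field Lichnerowicz equation on manifolds}, J. Math. Pures Appl. \textbf{99} (2013), 174--186.

\bibitem{P1} B. Premoselli, \emph{Effective multiplicity for the Einstein-scalar field Lichnerowicz equation}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 29--64.

\bibitem{P2} B. Premoselli, \emph{Stability and instability of the Einstein-Lichnerowicz constraint system}, arXiv:1502.04233.

\bibitem{P3} B. Premoselli, \emph{A pointwise finite-dimensional reduction method for a fully coupled system of Einstein-Lichnerowicz type}, arXiv:1605.05468.

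\bibitem{PW} B. Premoselli and J. Wei, \emph{Non-compactness and infinite number of conformal initial data sets in high dimensions}, J. Funct. Anal. \textbf{270} (2016), 718--747; arXiv:1505.02806.

\bibitem{R} F. Robert, \emph{Existence et asymptotiques optimales des fonctions de Green des op\'erateurs elliptiques d'ordre deux}, notes, \url{https://iecl.univ-lorraine.fr/wp-content/uploads/2021/04/ConstrucGreen.pdf}.

\bibitem{Ta} S. D. Taliaferro, \emph{Existence of large singular solutions of conformal scalar curvature equations in $S^n$}, J. Funct. Anal. \textbf{224} (2005), 192--216.

\bibitem{Ty} A. Tychonoff, \emph{Ein Fixpunktsatz}, Math. Ann. \textbf{111} (1935), 767--776.

\bibitem{WY} J. Wei and S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $S^N$}, J. Funct. Anal. \textbf{258} (2010), 3048--3081.

\end{thebibliography}

\end{document}
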